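\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Sv}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\RR}{\mathsf R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[The sharp dimension of concentration]{The sharp dimension of concentration for isentropic compressible Navier--Stokes equations}
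\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier--Stokes equations, concentration, Hausdorff dimension, compensated integrability}

\begin{document}

\begin{abstract}
We study sequences of solutions, or approximate solutions, of the three dimensional isentropic compressible Navier--Stokes equations with bounded energy. For $\gamma\in[1,9/8]$, the range left open by recent work of Liu and Zhang, the kinetic energy can concentrate only on a space-time set of cylindrical Hausdorff dimension at most
$$1+\frac{9-8\gamma}{3}.$$
The previous bound, due to Hu, varies from $14/5$ to $83/32$ on this range. For every $\gamma\in[1,9/8)$ we construct approximate solutions which attain the new bound. Thus both the dimension and the threshold $9/8$ are optimal in the class of approximate solutions considered.
\end{abstract}

\maketitle

\section{Introduction}

The theory of global weak solutions of the isentropic compressible Navier--Stokes equations
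\begin{equation}\label{ns}
\begin{split}
&\partial_t\rho+\Dv(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\Dv(\rho\bu\otimes\bu)-\mu\Delta\bu-\xi\nabla\Dv\bu+\nabla\rho^\gamma=0,
\end{split}
\end{equation}
where $\mu>0$, $\mu+\xi>0$ and $\gamma\ge1$, goes back to Lions \cite{PL}. In three dimensions he treated $\gamma\ge9/5$, and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} reached $\gamma>3/2$. For smaller $\gamma$ the energy law bounds $\rho|\bu|^2$ only in $L^\infty_tL^1_x$, so this quantity may concentrate along a sequence of approximations.

In two dimensions the only such exponent is $\gamma=1$, and it was handled by Plotnikov and Weigant \cite{PW}; see also Yu \cite{Yu}. In three dimensions, Hong, Peng and Zhu \cite{HPZ} recently proved existence on the torus for $\gamma>4/3$. Liu and Zhang \cite{LZ} excluded concentration for the artificial pressure approximation in $\R^3$, and proved existence, for $\gamma>9/8$.

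For $\gamma\in[1,9/8]$ one is left with the question studied by Hu \cite{Hu}: how large can the concentration set be? Following the approach of DiPerna and Majda \cite{DM}, he bounded its space-time dimension, for $\gamma\in[1,3/2]$, by $\Gamma(3)+1$, where
$$\Gamma(3)=\max\Big\{\gamma(3),\,3-\frac{3\gamma}{\gamma(3)+1}\Big\},\qquad \gamma(3)=\frac{6-3\gamma}{3-\gamma}.$$
His later work \cite{Hu2} concerns $\gamma>6/5$. In this paper we find the exact dimension. The result of \cite{Hu} is stated for solutions and for approximate solutions, and we begin by fixing a class of the latter.

\begin{Definition}\label{adm}
Let $\Omega\subset\R^3$ be open. A sequence $(\rho^\e,\bu^\e)$ with $\rho^\e\ge0$ is \emph{admissible} if each member solves, in $\mathcal D'(\Omega\times(0,T))$,
\begin{equation}\label{ans}
\begin{split}
&\partial_t\rho+\Dv(\rho\bu)=0,\\
&\partial_t(\rho\bu+\bm)+\Dv(\rho\bu\otimes\bu+\RR)-\mu\Delta\bu-\xi\nabla\Dv\bu+\nabla\rho^\gamma=\ff ,
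\end{split}
\end{equation}
where $\RR^\e$ is symmetric, $\RR^\e\ge|\bm^\e|\Id$, $\bm^\e\to0$ in $L^1_{loc}$, and for every $U\Subset\Omega$, uniformly in $\e$,
\begin{equation}\label{en}
\operatorname*{ess\,sup}_{0<t<T}\int_U\Big(\rho|\bu|^2+\rho^\gamma+\rho\ln(1+\rho)+\tr\RR+|\ff|\Big)dx+\int_0^T\|\bu\|_{H^1(U)}^2dt\le C(U).
\end{equation}
\end{Definition}

The class contains weak solutions of \eqref{ns} that are bounded in the energy class, with any boundary condition. It also contains the artificial pressure approximations of \cite{FNP}, for which $\RR=\e\rho^\beta\Id$ and $\bm=\ff=0$. In general one may view $\bm$ and $\RR$ as the momentum and the stress of an unresolved second phase.

We measure the concentration of the kinetic energy on a set $F$ by the reduced defect measure
$$\theta(F)=\lim_{k\to\infty}\limsup_{\e\to0}\iint_{F\cap\{|\bu^\e|>k\}}\rho^\e|\bu^\e|^2dxdt .$$
The variant used in \cite{Hu} is
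$$\theta_*(F)=\limsup_{\e\to0}\iint_F\rho^\e|\bu^\e-\bu|^2dxdt,$$
where $(\rho,\bu)$ is the weak limit of $(\rho^\e,\bu^\e)$. If $\bu$ is bounded on $F$, then $\theta(F)$ and $\theta_*(F)$ vanish together (Section 2). Otherwise $\theta_*$ also registers concentrations of the mixed quantity $\rho^\e|\bu|^2$, which does not occur in the equations. We treat both.

We say that $\theta$ is \emph{concentrated in dimension $(\alpha,1)$} on a compact set $\K$ if for every $\delta>0$ there is a countable union $G$ of open cylinders $B_{r_i}(x_i)\times I_i$ such that
\begin{equation}\label{cyl}
r_i\le\delta,\qquad \sum_i r_i^\alpha|I_i|\le\delta,\qquad \theta(\K\setminus G)=0 .
\end{equation}
The same terminology applies to $\theta_*$. The intersection of such sets $G$ along a sequence $\delta\to0$ is null for the cylindrical Hausdorff measure $\mathcal H^{\alpha,1}$, and hence for the measures $\mathcal H^{\alpha,1+\beta}$, $\beta>0$, used in \cite{Hu}. Almost all of its time slices are $\mathcal H^\alpha$-null. Put
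$$d(\gamma)=\frac{9-8\gamma}{3}.$$

\begin{Theorem}\label{T1}
Let $\gamma\ge1$, let $(\rho^\e,\bu^\e)$ be admissible, and let $\K\subset\Omega\times(0,T)$ be compact. Along a subsequence the following hold.
\begin{enumerate}
\item[(i)] If $\gamma\le9/8$, then $\theta$ is concentrated in dimension $(\alpha,1)$ on $\K$ for every $\alpha>d(\gamma)$.
\item[(ii)] If $\gamma>9/8$, then $\theta(\K)=0$.
\item[(iii)] $\theta_*$ is concentrated in dimension $(\alpha,1)$ on $\K$ for every $\alpha>\max\{0,\,3-5\gamma/2\}$.
\end{enumerate}
Moreover, $\rho^\e\bu^\e\otimes\bu^\e\rightharpoonup\rho\bu\otimes\bu$ weakly in $L^1(F)$ for every measurable $F\subset\K$ with $\theta(F)=0$.
\end{Theorem}

\begin{Remark}
The bounds on the space-time dimension compare as follows.
$$
\begin{array}{c|ccc}
 &\gamma=1&\gamma=9/8&\gamma=3/2\\ \hline
\theta_*,\ \text{\cite{Hu}}&14/5&83/32&2\\
\theta_*,\ \text{Theorem \ref{T1}}&3/2&19/16&1\\
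\theta,\ \text{Theorem \ref{T1}}&4/3&1&\theta=0
\end{array}
$$
The threshold in (ii) is due to Liu and Zhang \cite{LZ}. What (ii) adds is that the conclusion is local and holds for all admissible sequences.
\end{Remark}

Our second result shows that (i) and (ii) are optimal, even if all the residuals tend to zero strongly. We regard functions on $\T^3=\R^3/\mathbb Z^3$ as periodic functions on $\R^3$.

\begin{Theorem}\label{T2}
Let $1\le\gamma<9/8$. There is an admissible sequence of smooth pairs $(\rho^\e,\bu^\e)$ on $\T^3\times(0,1)$ such that, uniformly in time,
$$\|\bm^\e\|_{L^1}+\|\RR^\e\|_{L^1}+\|\ff^\e\|_{L^1}+\|\rho^\e\|_{L^\gamma}+\|\bu^\e\|_{H^1}\to0,\qquad\int_{\T^3}\rho^\e|\bu^\e|^2dx\to1 .$$
For no subsequence and no $\alpha\in(0,d(\gamma))$ is $\theta$ or $\theta_*$ concentrated in dimension $(\alpha,1)$ on $\T^3\times[1/4,3/4]$.
\end{Theorem}

\begin{Remark}
These examples obey the energy law up to $o(1)$, but they are not exact solutions. We do not decide whether exact solutions can concentrate, nor whether weak solutions exist for general data, when $\gamma\le9/8$. Theorem \ref{T2} shows that a proof of non-concentration below $9/8$ cannot be stable under the residuals in \eqref{ans}. We also leave open whether $\theta$ vanishes at $\gamma=9/8$ and whether (iii) is sharp. The strong convergence of the density, which is also discussed in \cite{Hu}, is not treated here.
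\end{Remark}

Theorem \ref{T1} rests on a bound for the determinant of the stress $\rho\bu\otimes\bu+\rho^\gamma\Id$ integrated over small space-time cubes. Such bounds originate in Serre's compensated integrability \cite{Se}, which tests a positive divergence-free tensor against an optimal transport map. The viscous stress destroys positivity, and the derivative of the map is not controlled in $L^2$. Hong, Peng and Zhu \cite{HPZ} overcome this by capping the derivative. Liu and Zhang \cite{LZ} obtain the exponent $9/8$ from a determinant estimate which allows an $L^2$ viscous stress.

Proposition \ref{det} is a local estimate of the latter kind, and we prove it in full by induction on scales. We solve a transport problem in each cell of a family of ellipsoids, and we show that the cells in which viscosity matters can be summed by the energy bound alone. The examples in Theorem \ref{T2} consist of small, fast droplets. They are held together by a stress which is small in $L^1$ and follows them along a Hilbert curve.

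Section 2 contains two compactness lemmas, and Section 3 the determinant estimate. In Section 4 we construct the exceptional set of a single solution. The theorems are proved in Section 5, and the Appendix provides the convex test functions.

\section{Reduced defect measures and compactness}

By \eqref{en}, the densities are locally equi-integrable, uniformly in time. By the Cauchy--Schwarz inequality, so are the momenta $\rho^\e\bu^\e$. After extraction we always assume that $\rho^\e\rightharpoonup\rho$ and $\rho^\e\bu^\e\rightharpoonup\mathbf j$ in $L^1_{loc}$, and that $\bu^\e\rightharpoonup\bu$ in $L^2_tH^1_{loc}$. The first lemma, a variant of an argument of Lions \cite[Lemma 5.1]{PL}, rules out oscillations.

\begin{Lemma}\label{osc}
We have $\rho^\e\min\{1,|\bu^\e-\bu|\}\to0$ in $L^1(\K)$. If $F\subset\K$ and $\theta(F)=0$, then $\rho^\e\bu^\e\otimes\bu^\e\rightharpoonup\rho\bu\otimes\bu$ in $L^1(F)$.
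\end{Lemma}

\begin{proof}
It suffices to argue along a subsequence for which $\bu^\e$ generates a Young measure $\nu_{x,t}$. Let $b$ be bounded and Lipschitz, $\varphi$ a test function, and $\omega_\delta$ a spatial mollifier. The sequence $b(\bu^\e)$ is bounded in $L^\infty\cap L^2_tH^1_{loc}$. Hence $b(\bu^\e)-\omega_\delta*b(\bu^\e)$ is bounded and tends to zero locally in measure as $\delta\to0$, uniformly in $\e$.

For fixed $\delta$, the sequences $\omega_\delta*(\varphi\rho^\e)$ and $\omega_\delta*(\varphi(\rho^\e\bu^\e+\bm^\e))$ converge uniformly, by \eqref{ans} and the Arzel\`a--Ascoli theorem. Equi-integrability and $\bm^\e\to0$ now give
$$\rho^\e b(\bu^\e)\rightharpoonup\rho\langle\nu,b\rangle,\qquad \rho^\e\bu^\e b(\bu^\e)\rightharpoonup\mathbf j\langle\nu,b\rangle .$$
For compactly supported $b$, apply the first relation to $vb(v)$ and compare with the second. We find $(\rho v-\mathbf j)\,\nu(dv)=0$ almost everywhere. So $\nu$ is a Dirac mass where $\rho>0$, and $\bu^\e\to\bu$ in measure there. On $\K\cap\{\rho=0\}$ we have $\rho^\e\to0$ in $L^1$. This proves the first claim.

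It follows that $\rho^\e b(\bu^\e)\rightharpoonup\rho b(\bu)$ in $L^1(\K)$. Taking for $b$ truncations of $v\otimes v$ gives the second claim.
\end{proof}

For $k\ge1$ we have the pointwise inequality
\begin{equation}\label{split}
|\bu^\e-\bu|^2\le4|\bu^\e|^21_{\{|\bu^\e|>k\}}+4|\bu|^21_{\{|\bu|>k\}}+4k^2\min\{1,|\bu^\e-\bu|\}.
\end{equation}
Thus $\theta(F)=0$ implies $\theta_*(F)=0$ when $\bu$ is bounded on $F$. The converse is immediate.

\subsection*{Normalization}
Translations and dilations of $(x,t)$ change only the constants in \eqref{ans} and \eqref{en}. Since $\theta$ and $\theta_*$ are subadditive, a finite covering reduces Theorem \ref{T1} to the following case: the equations and the bound \eqref{en} hold on $(-3,3)^3\times(-2,2)$, and
$$\K=Q_0\times[0,1/4],\qquad Q_0=[0,1/4]^3 .$$
We keep this normalization until Section 5.2.

From now on $\ell$ and $\ell_0$ are dyadic numbers not exceeding $1/4$. For a dyadic cube $Q\subset Q_0$ we write
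$$\M_Q(t)=\int_Q\rho\,dx,\qquad e_Q(t)=\int_Q\rho|\bu|^2dx .$$
Given $\eta\in(0,1/2)$, a cube $Q$ of side $\ell$ is called \emph{heavy} at time $t$ if $\M_Q(t)\ge\ell^{1+2\eta}$. Away from heavy cubes, a weighted Poincar\'e inequality holds.

\begin{Lemma}\label{light}
Let $W_t$ be the set of points of $Q_0$ which, at time $t$, lie in no heavy cube of side at most $\ell_0$. For $\bv\in H^1(Q_0)$, let $\bv_\ell$ be the function equal to the mean of $\bv$ on each dyadic cube of side $\ell$. Then
$$\int_{W_t}\rho|\bv-\bv_{\ell_0}|^2dx\le C(\eta)\,\ell_0^\eta\int_{Q_0}|\nabla\bv|^2dx .$$
\end{Lemma}

\begin{proof}
On a cube $Q$ of side $\ell$, Poincar\'e's inequality gives $|\bv_{\ell/2}-\bv_\ell|^2\le C\ell^{-1}\int_Q|\nabla\bv|^2$. Hence, for $\ell\le\ell_0$,
$$\int_{W_t}\rho|\bv_{\ell/2}-\bv_\ell|^2dx\le C\ell^{2\eta}\int_{Q_0}|\nabla\bv|^2dx .$$
Since $\bv_\ell\to\bv$ almost everywhere, the triangle inequality in $L^2(W_t,\rho\,dx)$ completes the proof.
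\end{proof}

\section{Determinant estimates}

In this section and the next, $(\rho,\bu)$ is one member of an admissible sequence, and all constants are independent of $\e$.

We first absorb the force into the stress. Let $\mathsf D$ be the diagonal matrix with entries
$$\mathsf D_{ii}=\int_{-3}^{x_i}f_i^-\,dx_i+\int_{x_i}^3f_i^+\,dx_i .$$
Then $\mathsf D\ge0$, $\Dv\mathsf D=-\ff$, and $\mathsf D$ is bounded in $L^\infty_tL^1_x$. Set
$$\A=\rho\bu\otimes\bu+(1+\rho^\gamma)\Id+\RR+\mathsf D,\qquad\bw=\rho\bu+\bm,\qquad\Sv=\mu\nabla\bu+\xi(\Dv\bu)\Id .$$
For some constant $E$ we then have
\begin{equation}\label{sys}
\partial_t\bw+\Dv\A=\Dv\Sv,\qquad \operatorname*{ess\,sup}_t\int\tr\A\,dx+\iint|\Sv|^2dxdt\le E .
\end{equation}
Let $L$ be a positive definite matrix with smallest eigenvalue $s$. Since $\rho\le1+\rho^\gamma$, $s^{-2}\le\tr L^{-2}$ and $|\bm|\Id\le\RR$,
\begin{equation}\label{mom}
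|L^{-1}\bw|\le\frac s2\Big(\rho|L^{-1}\bu|^2+\frac{\rho}{s^2}\Big)+\frac{|\bm|}s\le s\,L^{-2}:\A .
\end{equation}

For a dyadic space-time cube $q=Q\times I\subset\K$ of side $\ell$, put $q^*=3Q\times I$ and $\A_q=\iint_{q^*}\A$. Dilates of cubes, intervals and ellipsoids are always concentric.

\begin{Proposition}\label{det}
For every $\eta>0$,
$$\sum_{q\text{ of side }\ell}(\det\A_q)^{1/2}\le C(E,\eta)\,\ell^{3/2-\eta}.$$
\end{Proposition}

\begin{proof}
Let $\lambda\ge64$ be a parameter to be chosen in terms of $\eta$. In this proof $c$ and $C$ are absolute constants, while $C'$ may depend on $\lambda$ and $E$. We may assume $\ell<1/\lambda$. Let $J$ be the least integer with $\lambda^{-J}\le\ell$. Then $8^J\ell\le1$.

Mollify $\A,\bw,\Sv$ in space-time at scale $\ell$, using a kernel which is positive on the closed ball of radius $10$ and supported in the ball of radius $11$. We keep the same letters for the mollified fields, but $\A_q$ retains its original meaning. Both \eqref{sys} and \eqref{mom} persist on $B_2\times(-1,1)$. The function $g=|\Sv|+\ell|\nabla\Sv|$ satisfies $\iint g^2\le CE$ there.

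Let $\mathcal D$ denote the sum to be estimated. Let $P$ be the probability measure with density $\ell^{-4}(\det\A_q)^{1/2}/\mathcal D$ on each $q$.

\medskip
\texttt{Step 1: Cells.} A cell of generation $j\in\{0,\dots,J\}$ is a product $K=\E\times I$. Here $\E=x_0+LB_1$ is an ellipsoid, $L$ is positive definite with eigenvalues $s_1\ge s_2\ge s_3=s$, and $I$ is an interval of length
$$\tau=\max\{s,\,8^{J-j}\ell\}.$$
Each cell carries a measure $P_K$ of mass $p_K$, and the measures of one generation add up to $P$. Cells with $p_K=0$ are discarded. With $K^*=2\E\times2I$, define
$$Z_K=\iint_{K^*}L^{-2}:\A,\qquad a_K=\iint_{K^*}\tr\A,\qquad b_K=\iint_{K^*}g^2,$$
$$\Psi(K)=(p_K|\E|)^{1/3}Z_K .$$
Generation $0$ is the single cell $B_1\times(-1/2,1/2)$, and for it $\Psi\le C'$.

The children of $K$ are obtained as follows. We cover $\E$ by finitely many ellipsoids $\E'$, specified in Step 2. Each of them meets $\E$ and is contained in the translate of $\lambda^{-1}\E$ with the same centre, and the sets $2\E'$ have overlap at most $C$. The length $\tau'$ attached to $\E'$ in generation $j+1$ is then at most $\tau/8$. For each $\E'$ we cover $I$ by disjoint intervals $I'$ of length $\tau'$ which meet $I$. Finally, we distribute $P_K$ among the cells $K'=\E'\times I'$.

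The sets $K'^*$ lie in $\frac32\E\times\frac32I$ and have overlap at most $C$. Consequently, in generation $j$ the sets $K^*$ have overlap at most $C^j$, and $s_1\le\lambda^{-j}$.

\medskip
\texttt{Step 2: Choice of the children.} Put
$$V_K=\frac{\lambda^2}{s\max\{s,\ell\}}\iint_{K^*}g .$$

\emph{Case 1: $\lambda^6a_K\le s_1^2Z_K$.} We use a lattice of translates of the ellipsoid with the same axes as $\E$ and with semi-axes $\lambda^{-4}s_1$, $\lambda^{-1}s_2$, $\lambda^{-1}s_3$. Then $|\E'|=\lambda^{-6}|\E|$ and $L'^{-2}\le\lambda^2L^{-2}+\lambda^8s_1^{-2}\Id$. Therefore
$$\sum\Psi(K')\le C\lambda^{-2}(p_K|\E|)^{1/3}\big(\lambda^2Z_K+\lambda^8s_1^{-2}a_K\big)\le C\Psi(K).$$

\emph{Case 2: Case 1 fails and $V_K\le Z_K$.} Let $y=L^{-1}(x-x_0)$ and $\tilde\A=L^{-1}\A L^{-1}$, so that $\tr\tilde\A=L^{-2}:\A$. Apply Lemma \ref{convex} to the $y$-marginal of $P_K/p_K$. It gives a convex function $\Theta$ and a family of ellipsoids, whose images in the variable $x$ we take as the $\E'$. Thus
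\begin{equation}\label{child}
p_{K'}|\E'|\le C\lambda^{-6}p_K|\E|,\qquad L'^{-2}:\A\le C\lambda^2D^2\Theta:\tilde\A\quad\text{on }K'^*.
\end{equation}

Choose a cutoff $\chi(y,t)\ge0$ which is supported in $K^*$, equals one on $\frac32\E\times\frac32I$, and satisfies $\chi+|\nabla_y\chi|+\tau|\partial_t\chi|\le C$. Test \eqref{sys} with $\phi=\chi L^{-1}\nabla_y\Theta$. Since $|\nabla_y\Theta|\le3$, we obtain
$$\iint\chi\,D^2\Theta:\tilde\A\le C\iint_{K^*}\Big(\tr\tilde\A+\frac{|L^{-1}\bw|}\tau\Big)+\Big|\iint\Sv:\nabla\phi\Big| .$$
The first term on the right is at most $CZ_K$, by \eqref{mom} and $s\le\tau$. For the second, note that $|\phi|\le C/s$ and $|\nabla\phi|\le C\lambda^2/s^2$. We estimate it directly if $s\ge\ell$, and after an integration by parts if $s<\ell$. In both cases it is at most $CV_K\le CZ_K$. Together with \eqref{child}, this gives $\sum\Psi(K')\le C\Psi(K)$ again.

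\emph{Case 3: $s_1^2Z_K<\lambda^6a_K$ and $Z_K<V_K$.} We use a lattice of translates of $\lambda^{-1}\E$, so that $\sum\Psi(K')\le C\lambda\Psi(K)$. In this case $\Psi(K)$ can be estimated directly. We have $\tau\le8^J\max\{s,\ell\}$ and $|K^*|\le Cs_1^2s\tau$. By the Cauchy--Schwarz inequality,
$$Z_K^2\le V_K^2\le C'\,64^J\,\frac{s_1^2b_K}{s\tau},\qquad\text{and hence}\qquad Z_K^3\le C'\,64^J\,\frac{a_Kb_K}{s\tau}.$$
It follows that
$$|\E|Z_K^3\le Cs\,(s_1^2Z_K)\,Z_K^2\le C'\,16^J\,a_K^{4/3}b_K^{2/3}\Big(\frac{a_K}\tau\Big)^{1/3}\Big(\frac s\tau\Big)^{1/3}.$$
Now $s\le\tau$, and $a_K\le2E\tau$ by \eqref{sys}. Thus
\begin{equation}\label{visc}
\Psi(K)\le C'\,16^{J/3}\,p_K^{1/3}a_K^{4/9}b_K^{2/9}.
\end{equation}

\medskip
\texttt{Step 3: Summation.} Let $\Sigma_j$ be the sum of $\Psi$ over generation $j$. In that generation $\sum p_K=1$ and $\sum(a_K+b_K)\le C^{j+1}E$. The three exponents in \eqref{visc} add up to one, so H\"older's inequality gives
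$$\Sigma_{j+1}\le C\Sigma_j+C'C^J .$$
Hence $\Sigma_J\le C'C_0^J$ with an absolute constant $C_0>1$. We fix $\lambda$ so large that $\ln C_0/\ln\lambda\le2\eta/3$. Then
\begin{equation}\label{SJ}
\Sigma_J\le C'\ell^{-2\eta/3}.
\end{equation}

\medskip
\texttt{Step 4: The last generation.} A cell $K$ of generation $J$ has $s_1\le\ell$ and $\tau=\ell$. Among the cubes which meet $K$, let $q$ maximize $\det\A_q$. By the choice of the mollifier, $\A\ge c\ell^{-4}\A_q$ on $K^*$. The inequality of arithmetic and geometric means gives $L^{-2}:\A_q\ge c|\E|^{-2/3}(\det\A_q)^{1/3}$. Therefore
$$\Psi(K)\ge c\,p_K^{1/3}\ell^{-3}\big(|\E|(\det\A_q)^{1/2}\big)^{2/3}.$$
On the other hand, $p_K\le P(K)\le\ell^{-3}|\E|(\det\A_q)^{1/2}/\mathcal D$. Hence $\Psi(K)\ge c\,p_K\mathcal D^{2/3}\ell^{-1}$. Summing over $K$ gives $\mathcal D^{2/3}\le C\ell\,\Sigma_J$, and \eqref{SJ} completes the proof.
\end{proof}

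\section{Space-time defects}

Mass cannot leave a cube quickly unless it has a large kinetic energy. So a cube which is heavy at some instant forces $\det\A_q$ to be large, and Proposition \ref{det} limits how often this can happen.

\begin{Lemma}\label{count}
Let $\sigma,\eta>0$ and $\beta\in\R$. With sums over the dyadic cubes $Q\subset Q_0$ of side $\ell$,
\begin{align}
\sum_Q\int_0^{1/4}e_Q\,1_{\{\M_Q\ge\sigma,\ e_Q\le\ell^\beta\}}\,dt&\le C\Big(\frac\ell\sigma\Big)^{\gamma+1/4}\ell^{\frac34(\beta-d(\gamma))-\eta},\label{c1}\\
\sum_Q\int_0^{1/4}1_{\{\M_Q\ge\sigma\}}\,dt&\le C\Big(\frac\ell\sigma\Big)^{(5\gamma+1)/4}\ell^{\frac{5\gamma}2-3-\eta}.\label{c2}
\end{align}
\end{Lemma}

\begin{proof}
For $q=Q\times I$ put $\pi_q=\iint_{q^*}\rho^\gamma$ and $a_q=\tr\A_q$. All eigenvalues of $\A_q$ are at least $\pi_q$, and the largest is at least $a_q/3$. By Proposition \ref{det},
\begin{equation}\label{pa}
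\sum_q\pi_qa_q^{1/2}\le C\ell^{3/2-\eta}.
\end{equation}

Let $\tau_q$ be the measure of $\{t\in I:\M_Q(t)\ge\sigma\}$, and suppose that $\tau_q>0$. Jensen's inequality gives
\begin{equation}\label{jen}
\pi_q\ge\ell^{3-3\gamma}\sigma^\gamma\tau_q .
\end{equation}
Take a cutoff $0\le\chi\le1$ supported in $3Q$, with $\chi=1$ on $Q$ and $|\nabla\chi|\le C/\ell$. Set $h(t)=\int\rho\chi^2dx$. Then
$$\int_Ih^\gamma dt\le C\ell^{3\gamma-3}\pi_q,\qquad\int_Ih\,dt\le a_q,\qquad |h'|\le\frac C\ell\,h^{1/2}\Big(\int_{3Q}\rho|\bu|^2dx\Big)^{1/2},$$
where the last inequality comes from the continuity equation. By the Cauchy--Schwarz inequality,
$$\sigma^{\frac{\gamma+1}2}\le\sup_Ih^{\frac{\gamma+1}2}\le\frac1\ell\int_Ih^{\frac{\gamma+1}2}dt+C\int_Ih^{\frac{\gamma-1}2}|h'|\,dt\le\frac C\ell\big(\ell^{3\gamma-3}\pi_qa_q\big)^{1/2}.$$
That is,
\begin{equation}\label{per}
\pi_qa_q\ge c\,\ell^{5-3\gamma}\sigma^{\gamma+1}.
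\end{equation}

Let $k_q$ be the contribution of $q$ to the left side of \eqref{c1}. Then $k_q\le a_q$ and $k_q\le\ell^\beta\tau_q$. From \eqref{jen} and \eqref{per} we get
$$\pi_qa_q^{1/2}=(\pi_qa_q)^{1/4}\pi_q^{3/4}a_q^{1/4}\ge c\,\sigma^{\gamma+1/4}\ell^{7/2-3\gamma-3\beta/4}k_q .$$
Since $2\gamma-\frac94=-\frac34d(\gamma)$, this and \eqref{pa} yield \eqref{c1}. Similarly, $a_q\ge\pi_q$ gives
$$\pi_qa_q^{1/2}\ge\pi_q(\pi_qa_q)^{1/4}\ge c\,\sigma^{(5\gamma+1)/4}\ell^{(17-15\gamma)/4}\tau_q,$$
which yields \eqref{c2}.
\end{proof}

The exceptional set consists of the cubes which carry much kinetic energy. Let $G(\beta,\ell_0)$ be the union of the sets $Q\times\{t\}\subset\K$ such that $Q$ has side $\ell\le\ell_0$ and $e_Q(t)>\ell^\beta$.

\begin{Proposition}\label{tail}
Let $\beta>d(\gamma)$. There are $\eta>0$ and $C$ such that, for all $\ell_0$,
\begin{equation}\label{tl}
\iint_{\K\setminus G(\beta,\ell_0)}\rho|\bu|^21_{\{|\bu|>\ell_0^{-2}\}}\,dxdt\le C\ell_0^\eta .
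\end{equation}
If $\alpha>\beta>0$, then $G(\beta,\ell_0)$ is covered by open cylinders $B_{r_i}(x_i)\times I_i$ with $r_i\le\ell_0$ and $\sum r_i^\alpha|I_i|\le C(\alpha,\beta)\ell_0^{\alpha-\beta}$. If $\beta<0$, it is a null set for all small $\ell_0$.
\end{Proposition}

\begin{proof}
Take $\sigma=\ell^{1+2\eta}$ in \eqref{c1}, with $\eta$ so small that the right side is at most $C\ell^\eta$. A point $(x,t)\notin G(\beta,\ell_0)$ with $x\notin W_t$ lies in a heavy cube of side $\ell\le\ell_0$ with $e_Q(t)\le\ell^\beta$. Summing over $\ell$, we see that all such points together carry kinetic energy at most $C\ell_0^\eta$.

The times at which $\|\bu(t)\|_{L^2(Q_0)}>\frac12\ell_0^{-1/2}$ have measure at most $C\ell_0$, so they carry kinetic energy at most $C\ell_0$. At all other times $|\bu_{\ell_0}|\le\frac12\ell_0^{-2}$. Hence $|\bu|\le2|\bu-\bu_{\ell_0}|$ wherever $|\bu|>\ell_0^{-2}$, and Lemma \ref{light} bounds the contribution of the sets $W_t$ by $C\ell_0^\eta$. This proves \eqref{tl}.

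For almost every $t$, at most $E\ell^{-\beta}$ cubes of side $\ell$ have $e_Q(t)>\ell^\beta$. If $\beta<0$ and $\ell$ is small, there are none. If $\beta>0$, enclose each $Q$ in a ball of radius $\ell$, and cover $\{t:e_Q(t)>\ell^\beta\}$ by open intervals whose total length exceeds its measure by at most $\ell^3$. The cylinders of radius $\ell$ then contribute at most $C\ell^{\alpha-\beta}$, and we sum over $\ell\le\ell_0$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{T1}}
We index the sequence by integers $n$. The last assertion of the theorem is contained in Lemma \ref{osc}.

\medskip
\texttt{Parts (i) and (ii).} Put
$$\omega_n(j)=\iint_{\K\cap\{|\bu^n|>4^j\}}\rho^n|\bu^n|^2dxdt .$$
After extraction, $\omega_n(j)\to\omega(j)$ for each $j$, and $\omega(j)$ decreases to a limit $\omega_\infty$. After a further extraction and relabelling, $|\omega_n(n)-\omega(n)|\le1/n$. Then
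\begin{equation}\label{bite}
\lim_{n\to\infty}\iint_{\K\cap\{4^j<|\bu^n|\le4^n\}}\rho^n|\bu^n|^2dxdt=\omega(j)-\omega_\infty\longrightarrow0\quad\text{as }j\to\infty .
\end{equation}

Let $\gamma\le9/8$ and $\alpha>d(\gamma)$, and choose $\beta\in(d(\gamma),\alpha)$. Apply Proposition \ref{tail} to $(\rho^n,\bu^n)$ with $\ell_0=2^{-n}$, and let $G$ be the union of the resulting cylinders over all $n\ge n_0$. Their radii are at most $2^{-n_0}$, and $\sum r_i^\alpha|I_i|\le C2^{-n_0(\alpha-\beta)}$. By \eqref{tl} and \eqref{bite}, $\theta(\K\setminus G)=0$. Taking $n_0$ large gives \eqref{cyl}.

If $\gamma>9/8$, choose $\beta\in(d(\gamma),0)$. The exceptional sets are null for large $n$, so the same argument gives $\theta(\K)=0$.

\medskip
\texttt{Part (iii).} For each dyadic cube $Q$, the functions $\M_Q^n(t)$ converge uniformly along a subsequence. This follows from the continuity equation and the equi-integrability of the densities, which is uniform in time. By a diagonal argument, we may assume that
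$$|\M_Q^n-\M_Q^j|\le\ell^2/2\qquad\text{whenever $Q$ has side $\ell=2^{-j}$ and $n\ge j$}.$$
If such a cube is heavy at time $t$ for some $n$, then $\M_Q^i(t)\ge\frac12\ell^{1+2\eta}$ for some $i\le j$. So \eqref{c2} gives
$$\sum_Q\big|\{t:\ Q\text{ is heavy at time $t$ for some }n\}\big|\le Cj\,\ell^{\frac{5\gamma}2-3-\frac{5\gamma+3}2\eta}.$$

Let $\alpha>\max\{0,3-5\gamma/2\}$ and $\delta>0$. We choose first $\eta$ and then $\ell_0$ small. All heavy cubes of side at most $\ell_0$, for all $n$, are then covered by cylinders with $r_i\le\delta$ and $\sum r_i^\alpha|I_i|\le\delta/2$. Since $\alpha>d(\gamma)$, we may add the cylinders given by (i), if any, and obtain a set $G$ satisfying \eqref{cyl}. Let $F=\K\setminus G$.

Put $\bv_k=(1-k/|\bu|)_+\bu$. Then $\bv_k\to0$ in $L^2_tH^1(Q_0)$, and $|\bu|\le2|\bv_k|$ where $|\bu|>2k$. For every $n$, the time slices of $F$ lie in the sets $W_t$ associated with $\rho^n$. Thus Lemma \ref{light} gives
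$$\sup_n\iint_{F\cap\{|\bu|>2k\}}\rho^n|\bu|^2dxdt\le C(\ell_0)\int_0^{1/4}\|\bv_k\|_{H^1(Q_0)}^2dt\longrightarrow0 .$$
Together with $\theta(F)=0$, Lemma \ref{osc} and \eqref{split}, this shows that $\theta_*(F)=0$. \qed

\subsection{Proof of Theorem \ref{T2}}
Fix $\alpha\in(0,d(\gamma))$. We first construct a family, indexed by $\lambda\to\infty$, which has the stated convergence properties and satisfies
\begin{equation}\label{frost}
\int_{B_s(x)}\rho|\bu|^2dy\le Cs^\alpha\qquad\text{for all $x$, $t$ and $0<s\le1$},
\end{equation}
with an absolute constant $C$.

\medskip
\texttt{Step 1: Parameters.} The number $b_*=(9-8\gamma)/(4\gamma-3)$ lies in $(0,1]$, and $b_*/(2+b_*)=d(\gamma)$. We can therefore choose $b\in(0,b_*)$, and then an integer $J\ge2$, such that
\begin{equation}\label{par}
\alpha\Big(2+b+\frac1{2J}\Big)<b,\qquad(4\gamma-3)b+\frac{3\gamma+1}J<9-8\gamma .
\end{equation}
Let $\lambda$ be a large power of two. Set $R_j=\lambda^{-j}$ for $0\le j\le J$, and
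$$M=\lambda^{2J},\qquad N=\lceil M^{b/2}\rceil^2,\qquad R=R_{J+1}=(NM)^{-1/2},\qquad r=(\lambda NM^2)^{-1}.$$
There will be $N$ droplets of radius $r$, moving with speed about $M$. Note that $r\le R/2$ and $4r<1/N$.

For $0\le j\le J$, divide $[0,1)$ into intervals of length $R_j^2$, called intervals of level $j$, and divide $[0,1)^2$ into squares of side $R_j$. The Hilbert curve gives a bijection $I\mapsto S_I$ between them. It respects inclusions between levels, and it sends consecutive intervals to squares with a common side.

\medskip
\texttt{Step 2: The droplets.} Let $c_k$ be the centre of the square assigned to $[k/M,(k+1)/M)$, and extend $c_k$ by constants to $k<0$ and $k\ge M$. Mollifying $s\mapsto c_{\lfloor s\rfloor}$ at unit scale gives a smooth plane curve $Y$ with
$$|Y'|+|Y''|\le CR_J,\qquad|Y(s)-c_k|\le3R_J\quad\text{for }k\le s\le k+2 .$$
Let $y_0,\dots,y_{N-1}$ be the points of $R\mathbb Z^2\cap[0,R_J)^2$, and define paths in $\T^3$ by
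$$X_i(t)=\Big(Mt+\frac iN,\ Y\Big(Mt+\frac iN\Big)+y_i\Big).$$
Fix a smooth nonincreasing function $\psi$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put
$$\rho=\rho_*\sum_i\psi\Big(\frac{|x-X_i|}r\Big),\qquad\bu=\sum_i\dot X_i\,\psi\Big(\frac{|x-X_i|}{2r}\Big),$$
where $\rho_*$ is chosen so that each droplet has mass $(NM^2)^{-1}$. Thus $\rho_*$ is a fixed multiple of $\lambda r^{-2}$.

The summands have disjoint supports, and $\bu=\dot X_i$ on the $i$-th droplet. So the continuity equation holds, and $\partial_t(\rho\bu)+\Dv(\rho\bu\otimes\bu)=\rho\ddot X_i$ on that droplet. Define
$$\ff=\partial_t(\rho\bu)+\Dv(\rho\bu\otimes\bu)-\mu\Delta\bu-\xi\nabla\Dv\bu .$$
Uniformly in time,
$$\|\ff\|_{L^1}\le C(R_J+NMr)\to0,\qquad\|\bu\|_{H^1}^2\le CNM^2r=\frac C\lambda,\qquad\int\rho|\bu|^2dx=1+O(R_J^2),$$
and $\int\rho\ln(1+\rho)\,dx\le M^{-2}\ln(1+\rho_*)\to0$.

A ball of radius $s\ge r$ meets at most $C(1+Ns)$ droplets, so it carries kinetic energy at most $C(N^{-1}+s)$. A ball of radius $s<r$ carries at most $CN^{-1}(s/r)^3$. By the first inequality in \eqref{par}, $N^{-1}\le r^\alpha$ for large $\lambda$. This proves \eqref{frost}.

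It remains to find $\bm$ and $\RR\ge|\bm|\Id$, small in $L^\infty_tL^1_x$, such that
\begin{equation}\label{goal}
\partial_t\bm+\Dv\RR+\nabla\rho^\gamma=0 .
\end{equation}

\medskip
\texttt{Step 3: A chain of pressures.} For a square $S$ of side $R_j$ with $1\le j\le J$, let $\chi_S(x_2,x_3)\in[0,1]$ be smooth, equal to one on $12S$, and supported in $13S$, with $|\nabla\chi_S|\le C/R_j$. For $j=0$ let $\chi_S=1$. Put $\kappa_j=\lambda^{-3}A^{-j}$, where the absolute constant $A\ge1$ is fixed below. Define
$$\Pi_j=\kappa_jR_j^{-2}\chi_{S_I}\qquad\text{for $t$ in an interval $I$ of level $j\le J$},$$
$$\Pi_{J+1}=\frac{\kappa_{J+1}}{NR^3}\sum_i\psi\Big(\frac{|x-X_i|}R\Big).$$
Each $\Pi_j$ has $L^1$ norm at most $C\lambda^{-3}$. We claim that, for every interval $I$ of level $j\le J$,
\begin{equation}\label{avg}
\int_I\big(\Pi_{j+1}+R_{j+1}|\nabla\Pi_{j+1}|\big)dt\le C_1\kappa_{j+1}\chi_{S_I},
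\end{equation}
with an absolute constant $C_1\ge1$.

For $j<J$ this holds because the sets $13S'$, where $S'\subset S_I$ has side $R_{j+1}$, have bounded overlap and lie in $\{\chi_{S_I}=1\}$. Let $j=J$ and $I=[k/M,(k+1)/M)$. For $t\in I$, the balls $B_R(X_i(t))$ lie in $\T\times12S_I$. Fix $x$ and substitute $s=Mt+i/N$ in the $i$-th term. Only a set of $s\in[k,k+2]$ of measure at most $CR$, independent of $i$, is within $R$ of $x_1$ modulo one. For each $s$, at most nine of the points $Y(s)+y_i$ are within $R$ of $(x_2,x_3)$. So the left side of \eqref{avg} is at most $C\kappa_{J+1}(NR^3)^{-1}R/M=C\kappa_{J+1}$, and the claim follows.

Fix $A=2C_1$. Let $\overline\Pi_{j+1}$ be the time average of $\Pi_{j+1}$ over the interval of level $j$ which contains $t$. By \eqref{avg}, $\overline\Pi_{j+1}\le\frac12\Pi_j$. Set
$$\Pi=\sum_{j=0}^J(\Pi_j-\overline\Pi_{j+1}),\qquad\Phi_j=\int_0^t(\Pi_{j+1}-\overline\Pi_{j+1})\,dt',\qquad\bm=-\sum_{j=0}^J\nabla\Phi_j .$$
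Then $\Pi\ge\frac12\sum_{j\le J}\Pi_j$. Since $\Pi_0$ is constant, the sums telescope to give
\begin{equation}\label{tel}
\partial_t\bm+\nabla(\Pi+\Pi_{J+1})=0 .
\end{equation}

The function $\Phi_j$ vanishes at the endpoints of the intervals of level $j$. Hence \eqref{avg} gives
$$|\nabla\Phi_j|\le\frac{R_j^2}{R_{j+1}}\,\Pi_j .$$
For $j=0,1$ the right side is at most $1/\lambda$. The factor $R_j^2/R_{j+1}$ equals $\lambda^{1-j}$ for $2\le j<J$, and $(N/M)^{1/2}$ for $j=J$. As $b<1$, both are at most $1/2$ for large $\lambda$. Therefore
\begin{equation}\label{dom}
|\bm|\le2/\lambda+\Pi .
\end{equation}

\medskip
\texttt{Step 4: Confinement of the droplets.} Write $x-X_i=\varrho\,\mathbf e$ with $|\mathbf e|=1$. Let
$$p(\varrho)=\rho_*^\gamma\psi(\varrho/r)^\gamma,\qquad\varpi(\varrho)=\frac{\kappa_{J+1}}{NR^3}\,\psi(\varrho/R)$$
be the $i$-th summands of $\rho^\gamma$ and $\Pi_{J+1}$. Put $F_1=\int_0^\infty\varrho^2|p'|\,d\varrho$, $F_2=\int_0^\infty\varrho^2|\varpi'|\,d\varrho$ and $\vartheta=F_1/F_2$. Then
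$$\vartheta\le C(J)\,\lambda^3\rho_*^\gamma r^2NR\le C(J)\,\lambda^{3\gamma+1}(NM^2)^{2\gamma-2}(N/M)^{1/2}.$$
The right side is comparable to $M$ raised to the power
$$\frac12\Big[(4\gamma-3)b-(9-8\gamma)+\frac{3\gamma+1}J\Big],$$
which is negative by \eqref{par}. So $\vartheta\le1$ for large $\lambda$. In particular,
$$\int\rho^\gamma dx\le CNF_1r\le CNF_2R\le C\lambda^{-3}.$$

Define
$$a(\varrho)=\varrho^{-2}\int_0^\varrho s^2(\vartheta\varpi-p)'(s)\,ds,\qquad\mathsf T_i=(1-\vartheta)\varpi\,\Id+a\,\mathbf e\otimes\mathbf e .$$
The function $\varrho^2a$ increases from $0$ to $F_1$ on $[0,r]$, is constant on $[r,R/2]$, and decreases to $0$ on $[R/2,R]$. Thus $\mathsf T_i\ge0$ is supported in the closed ball of radius $R$ about $X_i$, and $\sum_i\|\mathsf T_i\|_{L^1}\le C\lambda^{-3}$. Since $\Dv(a\,\mathbf e\otimes\mathbf e)=\varrho^{-2}(\varrho^2a)'\mathbf e$, we have $\Dv\mathsf T_i=\nabla(\varpi-p)$. Finally, let
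$$\RR=(2/\lambda+\Pi)\Id+\sum_i\mathsf T_i .$$
Then \eqref{tel} becomes \eqref{goal}, and \eqref{dom} gives $\RR\ge|\bm|\Id$. Moreover, $\|\RR\|_{L^\infty_tL^1_x}\le C(J)/\lambda$.

\medskip
\texttt{Step 5: Conclusion.} Take $\alpha_n\uparrow d(\gamma)$, and choose the $n$-th member of the sequence from the family for $\alpha_n$, with $\lambda$ sufficiently large. This sequence has all the stated convergence properties. For each $\alpha<d(\gamma)$ it satisfies \eqref{frost} for all large $n$.

The limit velocity is zero, and $|\bu^n|\to\infty$ uniformly on the support of $\rho^n$. Hence, along any subsequence,
$$\theta(F)=\theta_*(F)=\limsup_{n}\iint_F\rho^n|\bu^n|^2dxdt .$$
Let $\K=\T^3\times[1/4,3/4]$, and let $G$ be a union of cylinders with $r_i\le\delta$ and $\sum r_i^\alpha|I_i|\le\delta$. By \eqref{frost}, $\theta(\K\setminus G)\ge\frac12-C\delta$. So \eqref{cyl} fails for small $\delta$. \qed

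\section{Appendix}

We construct the convex functions used in Proposition \ref{det}. All constants in this section are absolute.

\begin{Lemma}\label{convex}
Let $P$ be a probability measure on $B_1\subset\R^3$, and let $\lambda\ge64$. There is a smooth function $\Theta$ with $|\nabla\Theta|\le3$ and $\Id\le D^2\Theta\le2\lambda^2\Id$ on $B_2$, and there are finitely many ellipsoids $\E_i=y_i+L_iB_1$, with $y_i\in B_1$ and $0<L_i\le\lambda^{-1}\Id$, such that:
\begin{enumerate}
\item[(a)] the $\E_i$ cover $B_1$, and the $2\E_i$ have overlap at most $C$;
\item[(b)] $L_i^{-2}\le C\lambda^2D^2\Theta$ on $2\E_i$;
\item[(c)] $P(\E_i)|\E_i|\le C\lambda^{-6}$.
\end{enumerate}
\end{Lemma}

We use two known results. By Brenier's theorem \cite{Br}, there is a convex function $\varphi$ on $B_1$ whose gradient pushes the normalized Lebesgue measure of $B_1$ forward to $P$.

Next, a log-concave probability density on $\R^3$ with mean zero and covariance $\Id$ is bounded by $Ce^{-c|z|}$; see, for instance, \cite{Kl}. Its supremum is at least $c$, by Chebyshev's inequality. It follows that a log-concave probability measure $\nu$ with mean $\bar z$ and covariance $\Sigma$ satisfies
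\begin{equation}\label{lc}
\int|v\cdot(z-\bar z)|^4d\nu\le C(\Sigma v\cdot v)^2,\qquad|\Sigma^{-1/2}(z_*-\bar z)|\le C,
\end{equation}
for every vector $v$ and every maximum point $z_*$ of its density.

We smooth the dual of $\varphi$ by a logarithmic Laplace transform. The slow variation of its Hessian is the self-concordance property exploited by Bubeck and Eldan \cite{BE}.

\begin{proof}
Define
$$\Theta(y)=\frac{|y|^2}2+\lambda^{-2}\ln\int_{B_1}e^{\lambda^2(y\cdot z-\varphi(z))}dz .$$
Let $\nu_y$ be the log-concave probability measure on $B_1$ whose density is proportional to the integrand. Denote its mean by $\bar z_y$ and its covariance by $\Sigma_y$. Then
$$\nabla\Theta(y)=y+\bar z_y,\qquad H(y):=D^2\Theta(y)=\Id+\lambda^2\Sigma_y,$$
which gives the bounds on $\Theta$.

Put $\|h\|_y=\lambda(H(y)h\cdot h)^{1/2}$. By \eqref{lc} and the Cauchy--Schwarz inequality,
$$|D^3\Theta(y)(v,v,h)|=\lambda^4\Big|\int\big(v\cdot(z-\bar z_y)\big)^2\,h\cdot(z-\bar z_y)\,d\nu_y\Big|\le C\|h\|_y\,H(y)v\cdot v .$$
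Taking $v=h$ shows that $t\mapsto1/\|h\|_{y+th}$ is Lipschitz with an absolute constant. Integrating the inequality for general $v$, we find $c_0\in(0,1)$ such that
\begin{equation}\label{slow}
\tfrac12H(y)\le H(y+h)\le2H(y)\qquad\text{whenever }\|h\|_y\le2c_0 .
\end{equation}

Let $\E(y)=\{y+h:\|h\|_y<c_0\}$. Choose a maximal family of points $y_i\in B_1$ for which the sets $\frac14\E(y_i)$ are disjoint. The family is finite because $H\le2\lambda^2\Id$. Put $\E_i=\E(y_i)$, so that $L_i=c_0\lambda^{-1}H(y_i)^{-1/2}$. Property (b) follows from \eqref{slow}.

For each $y\in B_1$, the set $\frac14\E(y)$ meets some $\frac14\E_i$. Then $H(y_i)\le4H(y)$, so $\|y-y_i\|_{y_i}\le\frac34c_0$ and $y\in\E_i$. If a point $y$ lies in $2\E_i$, then $\frac14\E_i\subset C\E(y)$ and $|\E_i|\ge c|\E(y)|$. Comparing volumes bounds the overlap, which proves (a).

To prove (c), suppose that $z\in B_1$ and $y=\nabla\varphi(z)\in\E_i$. By convexity, $z$ is a maximum point of the density of $\nu_y$. Since $\Sigma_y\le2\lambda^{-2}H(y_i)$, \eqref{lc} gives
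$$\lambda|H(y_i)^{-1/2}(z-\bar z_y)|\le C .$$
The derivative of $y\mapsto\bar z_y$ is $H-\Id$, and $0\le H-\Id\le2H(y_i)$ on $\E_i$. Hence
$$\lambda|H(y_i)^{-1/2}(\bar z_y-\bar z_{y_i})|\le2c_0 .$$
So $(\nabla\varphi)^{-1}(\E_i)$ is contained in the ellipsoid $\bar z_{y_i}+C\lambda^{-1}H(y_i)^{1/2}B_1$, and
$$P(\E_i)\le C\lambda^{-3}(\det H(y_i))^{1/2}.$$
Since $|\E_i|\le C\lambda^{-3}(\det H(y_i))^{-1/2}$, this proves (c).
\end{proof}

\end{document}
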